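# Recursive generation of fullerenes with distant pentagons

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ we construct the fullerenes whose pentagons are pairwise at face-distance at least $d$ by a recursion that never leaves this class. It uses the known $L$ and $B$ operations. The irreducible fullerenes form a finite set together with finitely many infinite families of nanotubes, which was previously known only for $d\le2$. If rings may also be inserted, it suffices to start from fullerenes with at most $480d^2$ vertices and to use rings of circumference less than $15d$. Both bounds are optimal up to a constant factor. The proof uses no computer search. It also applies to other classes, such as the fullerenes with a bounded number of adjacent pentagon pairs.

## 1 Introduction

A *fullerene* is a cubic plane graph whose faces have size five or six. It has twelve pentagons. We work with its *dual*, a triangulation with twelve vertices of degree 5 (*5-vertices*) in which all other vertices have degree 6 (*6-vertices*). The vertices of the fullerene are the triangles of the dual. The *separation* of a fullerene is the least distance between two 5-vertices of its dual. The IPR fullerenes are those with separation at least 2.

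Brinkmann and Dress [3] gave the first efficient complete generator for fullerenes. Hasheminezhad, Fleischner and McKay [11] showed that two families of patch replacements, $L$ and $B$, reduce every fullerene except $C_{20}$, $C_{28}(T_d)$ and the $(5,0)$ nanotubes. The generator *buckygen* [4] rests on their result. Finitely many operations suffice if intermediate graphs need not be fullerenes [5].

Goedgebeur and McKay [8] restricted $L$ and $B$ to IPR fullerenes. With computer assistance they proved that the irreducible ones are 36 fullerenes and four infinite families of nanotubes. In [9] they studied larger separations, and obtained these fullerenes by filtering the IPR fullerenes. We know of no recursion within such a class for separation 3 or more.

In this article we extend the structure theorem of [8] to every separation $d$. We prove more: every fullerene with more than $480d^2$ vertices, whatever its separation, either is a nanotube of circumference less than $15d$ or has an $L$ or $B$ reduction that decreases no distance between pentagons to a value below $d$. Our constants are not sharp, and for IPR fullerenes the explicit list in [8] remains more precise.

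Several ingredients have predecessors. Reducing a cluster of nearby pentagons is the strategy of [8], and reducing along a shortest path is used in [11]. Our convex patches are a dual form of pseudoconvex patches [10], and growing a patch until it closes up resembles an argument of Kardoš [12]. The peeling inequality goes back to [2]. Arguments showing that a fullerene must be small or a nanotube appear in [1] and [13].

Section 2 describes the operations. Section 3 determines the structure of the irreducible fullerenes, and Section 4 gives the consequences for generation.

## 2 Construction operations

Throughout, $d\ge2$ and $G$ is a dual fullerene with $n$ triangles. The size of an angle is the number of triangles in it. Fullerenes are cyclically 5-edge-connected [7, 15], so every 3-cycle of $G$ bounds a triangle and every 4-cycle has a chord. A 6-vertex on a path is *straight* if the angles on the two sides are 3 and 3. It is a *bend* if they are 2 and 4.

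We recall the reductions of [11] in dual form. Let $P=v_0\dots v_r$ be a path between 5-vertices $p=v_0$ and $q=v_r$. Suppose that its inner vertices are 6-vertices, all straight except for at most one bend. The *outer side* of $P$ is the side of the angle 4. If there is no bend, either side may be chosen.

Let $p'$ be the neighbour of $p$ at angle 2 from $P$ on the outer side. Define $q'$ likewise at $q$, with angle 2 if there is a bend and angle 3 otherwise. The neighbours of $P$ on the outer side form a walk $p',w_0,\dots,w_r,q'$, with $w_i$ adjacent to $v_i$. We require that

* the neighbours of $P$, listed in order around $P$, are distinct and do not lie on $P$, and
* $p'$ and $q'$ are 6-vertices.

The *reduction* contracts all edges $v_iw_i$ and merges parallel edges. It has type $L$ if $P$ has no bend and type $B$ otherwise. Its inverse is an *expansion*.

The result is a dual fullerene $G'$. It consists of $G-P$ and some *new edges*. Each new edge joins two neighbours of one vertex of $P$, and none is incident with $p'$ or $q'$. The degrees of $p'$ and $q'$ drop to 5 and all other degrees are unchanged. We put $x'=x$ for the other ten 5-vertices, and write $\operatorname{dist}'$ for distance in $G'$.

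The same reduction can be described starting from $q$. In the triangular lattice, $P$ runs in a direction $e_0$ and, after the bend, in an adjacent direction $e_1$. The contracted edges are parallel to $e_2=e_1-e_0$. The triangle at $p$ spanned by $e_0$ and $e_1$ is opposite the edge $pp'$.

Now let $C$ be a cycle of 6-vertices, each straight or a bend, in which left and right bends alternate. In the lattice it has $l$ steps in one direction and $m$ in an adjacent direction. If its neighbours on one side also form a cycle of 6-vertices, that cycle is a translate of $C$. The triangles between the two cycles then form a *ring* of *circumference* $l+m$, and $G$ is an $(l,m)$ *nanotube*. A *ring insertion* cuts $G$ along $C$ and glues in another copy of the ring.

**Definition.** A reduction or ring removal is *$d$-safe* if all 5-vertices $x,y$ satisfy
$$\operatorname{dist}'(x',y')\ \ge\ \min\{d,\operatorname{dist}(x,y)\}.$$
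We call $G$ *$d$-irreducible* if it has no $d$-safe $L$ or $B$ reduction.

If $G$ has separation at least $d$, then a reduction is $d$-safe exactly when $G'$ has separation at least $d$. For IPR fullerenes, 2-irreducibility is therefore the notion studied in [8].

The next lemma is a weak form of the distance estimates in [8].

**Lemma 1.** *For an $L$ or $B$ reduction, $\operatorname{dist}(x,y)\le2\operatorname{dist}'(x',y')+1$ for all 5-vertices $x,y$.*

*Proof.* Take a shortest $x'$–$y'$ path and replace each new edge by two edges of $G$. If it ends at $p'$ or $q'$, we add at most two further edges, but then at least one of its edges was not new. ∎

## 3 Irreducible fullerenes

### 3.1 Definitions and preliminaries

Let $S$ be a connected subcomplex of $G$, that is, a connected subgraph together with some of the triangles it bounds. The components of its complement in the sphere are open discs, called *regions*. The *perimeter* of a region is the length of its boundary walk. If a region contains $k$ 5-vertices and has angles $\theta$ along this walk, Euler's formula gives
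$$\sum(3-\theta)=6-k.\tag{1}$$

A *$k$-patch* $H$ is a connected subcomplex with at least one edge, exactly one region and exactly $k$ 5-vertices, including those on its boundary. We write $\ell(H)$ for the perimeter of its region and call the angles of that region *outer angles*. By (1) they satisfy $\sum(\theta-3)=6-k$.

The patch is *convex* if all outer angles are at least 3. A boundary vertex with outer angle at least 4 is then a *corner*. A vertex that occurs twice on the boundary of a convex patch lies on no triangle of the patch. Hence a convex patch is either a straight path or a disc bounded by a cycle. In a disc, all inner angles are at most 3.

The outer neighbours of a convex $k$-patch $H=H_0$ form a closed walk of length $\ell(H)+6-k$. If this is a cycle of 6-vertices disjoint from $H$, adding all triangles that meet $H$ gives a convex $k$-patch $H_1$. If $H_1,\dots,H_w$ can be formed in this way, $H$ has a *collar of width $w$*.

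**Lemma 2.** *Let $H$ be a convex $k$-patch for which $H_{i-1}$ exists but $H_i$ does not.*

(a) *There is a path $Q$ with at most two edges, each having an end in $H_{i-1}$, such that every region of $H_{i-1}\cup Q$ has perimeter at most $\ell(H_{i-1})+2$ and contains fewer than $12-k$ 5-vertices.*

(b) *At most $2i$ edges can be added to $H$, keeping it connected, so that every region has perimeter at most $\ell(H)+2i$ and contains fewer than $12-k$ 5-vertices.*

*Proof.* If the region of $H_{i-1}$ has a chord, let $Q$ be that chord. On each side of it $\sum(3-\theta)\le4$, so by (1) each side contains a 5-vertex. If there is no chord and some outer neighbour is a 5-vertex, let $Q$ be an edge to it.

Otherwise some outer neighbour $u$ occurs twice. Let $Q$ consist of one edge at $u$ from each occurrence. Both angles at $u$ are at least 2, since there is no chord. So $\sum(3-\theta)\le5$ on each side, and again each side contains a 5-vertex. This proves (a).

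For (b), give each vertex of $H_j$ outside $H_{j-1}$ a fixed neighbour in $H_{j-1}$. Use these to extend $Q$ to a walk of length at most $2i$ with both ends on $H$, going out and back if $Q$ is a pendant edge. Each resulting region has the same 5-vertices as a region in (a), and its boundary follows this walk at most once. ∎

Suppose that $H$ has a collar of width $w$. Then so does every convex patch $H^*\subseteq H$ with the same 5-vertices. Otherwise Lemma 2(a), applied to $H^*$, would give a subcomplex of $H_w$ with no region containing all the other $12-k$ 5-vertices.

A *projection* is a map onto a subcomplex that fixes its vertices and sends adjacent vertices to equal or adjacent vertices. Each vertex of $H_1$ outside $H$ is either the *apex* of the outer triangle on a boundary edge, or is adjacent in $H$ only to a corner.

**Lemma 3.** *Orient the edges of the boundary walk of $H$ so that only corners are sources. Send each apex to the head of its edge, and each other vertex of $H_1$ outside $H$ to its corner. This is a projection $H_1\to H$.*

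*Proof.* The only way to send adjacent vertices to distinct non-adjacent ones is to send two adjacent apexes away from their common boundary neighbour. That neighbour would be a source with outer angle 3. ∎

A cyclic orientation always satisfies the hypothesis.

Next let $H$ be a convex disc and $P$ a path along its boundary. Suppose that the inner angles at the ends of $P$ are at most 2, and that the others on $P$ equal 3, except possibly one that equals 2. The triangles of $H$ along $P$, taken in order, form a *strip*. Its other side is a walk $U=u_0\dots u_z$ from the boundary vertex before $P$ to the boundary vertex after $P$.

Each inner vertex of $U$ lies on three or four consecutive triangles of the strip. If $z\ge1$ and an end of $P$ has inner angle 1, the corresponding end of $U$ lies on at least two.

**Lemma 4.** (a) *Either $H$ is the strip itself, with a boundary cycle through $P$ and $U$, or $z\ge1$ and no edge or inner vertex of $U$ lies on the boundary of $H$.*

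(b) *If an end of $P$ has inner angle 1, or if some corner lies outside $P$, then $U$ is a path disjoint from $P$.*

*Proof.* (a) If an inner vertex of $U$ is on the boundary, its strip triangles fill its inner angle, so both its edges in $U$ are boundary edges. Thus if one edge or inner vertex of $U$ is on the boundary, all are. In that case, and also if $z=0$, the map from the abstract strip to $H$ is a local isomorphism. It is then a covering of a disc, and so an isomorphism.

(b) We may assume the second alternative of (a). Suppose that $u_0\in P$. Then all boundary vertices are on $P$, so we may assume that the first vertex of $P$ has inner angle 1. Now $u_0$ is the last vertex of $P$, and its two strip triangles fill its inner angle. So $u_0u_1$ is a boundary edge, a contradiction. Hence $U$ is disjoint from $P$.

It follows that different occurrences of a vertex in $U$ use different triangles, since an edge to $P$ determines the occurrence. Suppose that $u_a=u_b$ with $b-a>0$ least. If both are inner vertices, they use at least $3+3$ triangles. Otherwise $(a,b)=(0,z)$, and by hypothesis they use at least $2+1$ triangles, or at least $1+1$ at a corner.

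In each case they use all triangles of $H$ at this vertex, so $u_{a+1}=u_{b-1}$. By minimality $b=a+2$. But then $u_{a+1}$ has degree at most 4. ∎

To *peel* a region is to remove from it all closed triangles with a vertex on its boundary. What remains is a union of regions of a larger connected subcomplex.

**Lemma 5.** *Let $D$ be a region of perimeter $\ell$ containing $k\le6$ 5-vertices. If $D$ contains a vertex, peeling removes at most $2\ell-(6-k)$ triangles and leaves regions of total perimeter at most $\ell-(6-k)$. If $k\le5$, then $D$ has at most $\ell^2$ triangles.*

*Proof.* Let $N_i$ be the number of triangles of $D$ with exactly $i$ vertices on its boundary, and let $c$ be the number of chords. Then
$$N_1+2N_2+3N_3=3\ell-(6-k),\qquad N_2+3N_3=\ell+2c.$$
The chords cut $D$ into $c+1$ pieces, one of which contains a vertex, so $N_3\le c$. Hence
$$N_1=\ell-(6-k)-4c+3N_3\le\ell-(6-k),$$
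$$N_1+N_2+N_3=2\ell-(6-k)-2c+N_3\le2\ell-(6-k).$$
The remaining perimeter is at most $N_1$.

The last claim follows by induction from $(2\ell-1)+(\ell-1)^2=\ell^2$, since a region without vertices has $\ell-2$ triangles. ∎

### 3.2 Reducibility of $k$-patches $(2\le k\le4)$

**Lemma 6.** *If $G$ contains a convex $k$-patch $H$ with $2\le k\le4$ and a collar of width $d$, then $G$ has a $d$-safe $L$ or $B$ reduction.*

*Proof.* By the remark after Lemma 2, we may assume that no smaller convex patch inside $H$ has the same 5-vertices.

We will reduce along a path $P\subseteq H$. Let $H_1'$ be the image of $H_1$ under the contraction. It suffices to prove:

$(*)$ For all 5-vertices $x,y\in H$, every $x'$–$y'$ walk in $H_1'$ has length at least $\operatorname{dist}(x,y)$.

Indeed, consider a path of length less than $d$ between 5-vertices of $G'$. If it avoids $H_1'$, it is a path of $G$. Otherwise it lies in the image of $H_d$, so its ends come from $H$. The projections $H_d\to\dots\to H_1$ then turn it into a walk in $H_1'$ that is no longer.

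If $H$ is a path, minimality makes both its ends 5-vertices. If $H$ is a disc, it has no outer angle 5, since that vertex would be a 6-vertex and could be deleted. So the disc has exactly $6-k\ge2$ corners. They divide its boundary into *sides*, which include their ends.

We claim that every side contains a 5-vertex. Otherwise delete the vertices of that side. By Lemma 4(a), the vertices of $U$ not on the side form a walk, so the remainder is connected and is a patch. Each of its outer angles contains an old outer angle or three strip triangles. It is therefore convex, contradicting minimality.

*Case 1: the boundary of $H$ contains at least two 5-vertices.*

If $H$ is a path, let $P=H$, with ends $p$ and $q$, and put $c^*=p$. If $H$ is a disc, take a boundary path $P$ between consecutive boundary 5-vertices $p$ and $q$ such that $P-p$ contains a corner. Since every side has a 5-vertex, at most one inner vertex of $P$ is a corner.

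Let $c$ be the bend of $P$, or let $c=q$ if there is none. Then $c$ is a corner. For a disc, let $c^*$ be any other corner. Let $\bar P$ be the rest of the boundary walk, including $p$ and $q$. It contains $c^*$. Take the outside of $H$ as the outer side of $P$.

If $H$ is a path, the neighbours of $P$ form the boundary cycle of $H_1$. If $H$ is a disc, Lemma 4(b) applies, because $c^*$ lies outside $P$ or is a 5-vertex with inner angle 1. So the neighbours of $P$ in $H$ are distinct and off $P$, and $\bar P$ has at least two edges. The other neighbours are then distinct 6-vertices on the boundary of $H_1$. In both cases $P$ defines a reduction.

Orient the edges of $P$ away from $c$, and those of $\bar P$ away from $c^*$. The projection of Lemma 3 sends $w_i$ to $v_i$ for every $i$. It also sends $p'$ to $p$ and $q'$ to $q$: each of $p',q'$ is either adjacent in $H$ only to that 5-vertex, or is the apex of an edge of $\bar P$ directed towards it. So the projection descends to $H_1'$ and sends each $x'$ to $x$. This proves $(*)$.

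*Case 2: the boundary of $H$ contains only one 5-vertex $p$.*

Every side contains $p$, so $k=4$, there are two sides, and $p$ is a corner. Write one side as $a_0\dots a_s$ with $a_0=p$. Write the other as $T^0=t^0_0\dots t^0_h$, running from $a_s$ to $a_0$. Put $R^0=H$.

Suppose that $R^i$ is a convex disc bounded by $a_i\dots a_{s-i}$ and a path $T^i=t^i_0\dots t^i_h$ from $a_{s-i}$ to $a_i$. Suppose also that its inner angles are 1 at $a_i$, 2 at $a_{s-i}$ and 3 elsewhere, and that the other three 5-vertices are in its interior. By Lemma 4, the inner neighbours of $T^i$ form a path $T^{i+1}$ of length $h$ from $a_{s-i-1}$ to $a_{i+1}$. Here $t^i_b$ is adjacent to $t^{i+1}_b$ and, if $b<h$, to $t^{i+1}_{b+1}$.

Deleting $T^i$ leaves a convex disc $R^{i+1}$ of the same form, except that $T^{i+1}$ may contain 5-vertices. This must eventually happen, say first for $T^j$. Let $q=t^j_g$ be the first 5-vertex on $T^j$, and put
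$$P=a_0\dots a_{s-j}\,t^j_1\dots t^j_g.$$
Its bend is $a_{s-j}$.

Apply Lemma 4(b) in $R^j$ to the part of $P$ starting at $a_j$. It shows that the neighbours of $P$ in $R^j$ are distinct and off $P$. In particular $g\le h-2$. The remaining neighbours are

* the vertices $t^i_{h-1}$ with $i<j$,
* the vertices $t^{j-1}_0,\dots,t^{j-1}_g$, the last of which is $q'$, and
* some vertices on the boundary of $H_1$, including $p'$.

These are distinct 6-vertices, so $P$ defines a reduction.

Project $H_1$ to $H$ by Lemma 3, orienting both sides away from $a_s$. Then, for $i=0,\dots,j-1$ in turn, send $t^i_b$ to $t^{i+1}_{b+1}$ for all $b<h$. Each step is a projection. Their composite sends $w_i$ to $v_i$, and sends $x'$ to $x$ for every 5-vertex $x\ne q$ of $H$. This proves $(*)$ for pairs not involving $q$.

The composite also sends every neighbour of $p'$ in $H_1$ to $p$, and sends $q'$ to the neighbour $t^j_{g+1}$ of $q$. So a $p'$–$q'$ walk in $H_1'$ has length at least
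$$1+\operatorname{dist}(p,t^j_{g+1})\ge\operatorname{dist}(p,q).$$

For the two remaining pairs, change the last step. Send $t^{j-1}_b$ to $t^j_{b+1}$ for $b<g$ and to $t^j_b$ for $b\ge g$, and send $a_0,\dots,a_{j-1}$ to $a_j$. The composite is now a projection onto $R^j$. It still gives $v_i$ and $w_i$ the same image, and it sends $q'$ to $q$. This completes the proof of $(*)$. ∎

### 3.3 Patches with five pentagons

We do not reduce 5-patches. Instead we use the fact that two of them leave two pentagons over.

Put $\Lambda=15d-2$. A *frame* is a connected subgraph with at most $\Lambda$ edges, each of whose regions has perimeter at most $\Lambda$ and contains at most six 5-vertices. Two distinct 5-vertices are *close* if their distance is at most $2d-1$. A *wide patch* is a convex 5-patch $H$ with $\ell(H)\le10d-2$ and a collar of width $5d-1$.

**Lemma 7.** *If $G$ is $d$-irreducible and has no frame, then every close pair lies in a wide patch.*

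*Proof.* Call a $k$-patch *short* if it contains the given pair, $k\le5$, and its perimeter is at most $2dk-2$. A shortest path joining the pair has perimeter at most $4d-2$. It is not a frame, so it has at most five 5-vertices and is short. Let $H$ be a short $k$-patch that is maximal under inclusion.

Suppose that we add at most $2d$ edges outside $H$ to its boundary, and obtain a connected graph whose regions have perimeter at most $\Lambda$. This graph is not a frame, so one of its regions contains at least seven 5-vertices. That region lies outside $H$. Its complement is a patch $H^+\supseteq H$ with at most five 5-vertices.

If $H$ has an outer angle at most 2, add the edges of the one or two triangles in that angle. Then $H^+$ contains these triangles and $\ell(H^+)\le\ell(H)$. This contradicts maximality, so $H$ is convex.

If $k\le4$, then by Lemma 6, $H$ has no collar of width $d$. Add the edges given by Lemma 2(b). Then $H^+$ has at least $k+1$ 5-vertices and $\ell(H^+)\le\ell(H)+2d$, again contradicting maximality. So $k=5$.

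Finally, suppose that $H_{i-1}$ exists but $H_i$ does not, for some $i\le5d-1$. Then $\ell(H_{i-1})=\ell(H)+i-1\le\Lambda-2$. The boundary of $H_{i-1}$ together with the path of Lemma 2(a) is a frame, a contradiction. ∎

**Lemma 8.** *Every $d$-irreducible dual fullerene has a frame.*

*Proof.* Suppose not, and put $w=5d-1$.

We first show that two wide patches $H$ and $K$ have equal or disjoint sets of 5-vertices. If the boundary of $K$ misses $H$, then $H$ is contained in $K$ or disjoint from it. Otherwise the boundary of $K$, which has length at most $2w$, lies in $H_w$. The region of $H_w$ is connected and contains seven 5-vertices, so it is disjoint from $K$. Hence all 5-vertices of $K$ lie in $H$.

It follows that at least two 5-vertices lie in no wide patch. Among these choose $p,q$ at least distance from each other. By Lemma 7, neither belongs to a close pair.

Every shortest $p$–$q$ path stays at distance at least $d$ from every wide patch $H$. Otherwise it would contain a subpath of length at least $2(w-d+1)=8d$ between two boundary vertices of $H_w$. But $\ell(H_w)\le15d-3$, so there is a shorter route along that boundary. Together with the choice of $p$ and $q$, this shows that all inner vertices of all shortest $p$–$q$ paths are 6-vertices.

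Such a path has no angle 1. Nor does it have two consecutive bends to the same side, since the neighbours on that side would give a shortcut. It is therefore a word in two adjacent lattice directions $e_0,e_1$. Moving a bend across its rhombus replaces $e_1e_0$ by $e_0e_1$ and gives another shortest path. Repeating this, we obtain a shortest path $P$ with at most one bend.

The path $P$ has no chords. A vertex adjacent to $v_i$ and $v_j$ has $|i-j|\le2$, so the facts about 3-cycles and 4-cycles show that it occurs only once around $P$. Also $p'$ and $q'$ are 6-vertices, as $p$ and $q$ are in no close pair. Thus $P$ defines a reduction.

Suppose that $\operatorname{dist}'(x',y')<d$ with $x\ne y$. By Lemma 1, $x$ and $y$ are close, so they lie in a wide patch. The ends of all new edges are at distance at least $d-1$ from that patch. So a shortest $x'$–$y'$ path uses no new edge and is a path of $G$. The reduction is therefore $d$-safe, a contradiction. ∎

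### 3.4 Nanotubes and the main theorem

**Lemma 9.** *Suppose that $G$ has a frame and $n>480d^2$. Then $G$ arises from a dual fullerene with at most $480d^2$ triangles by inserting copies of one ring of circumference at most $\Lambda$. Removing these copies one at a time is $d$-safe.*

*Proof.* The regions of the frame have total perimeter at most $2\Lambda$. If each contained at most five 5-vertices, Lemma 5 would give $n\le2\Lambda^2<450d^2$. So some region contains exactly six. Let $\ell\le\Lambda$ be the least perimeter of a region with exactly six 5-vertices, over all connected subcomplexes.

Take such a region $D_0$ of perimeter $\ell$ and peel it repeatedly. Let $D_0\supset D_1\supset\dots\supset D_t$ be the successive regions that still contain all six 5-vertices. Choose $D_0$ so that $t$ is as large as possible. Write $A$ for the complement of $D_0$ and $C_j$ for the boundary of $D_j$.

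By Lemma 5 and minimality, every $D_j$ has perimeter $\ell$. For $j\ge1$, the graph $C_j$ has no 5-vertices. Its region containing $A$ has six 5-vertices and hence perimeter at least $\ell$, which forces $C_j$ to be a cycle.

By Lemma 5, $D_t$ has at most $\ell^2+2\ell$ triangles. The same holds for $A$. Indeed, the regions of $C_0$ inside $A$ have total perimeter at most $\ell$. So the bound could fail only if one of them had six 5-vertices that stay in one region after a peeling. That smaller region would be bounded by a cycle of length $\ell$. The other side of this cycle would survive $t+1$ peelings, contrary to the choice of $D_0$. Hence
$$n\le2(\ell^2+2\ell)+2\ell t.\tag{2}$$
For $t\le d+1$ the right side is at most $2(15d-2)(16d+1)<480d^2$. So $t\ge d+2$.

Let $2\le j\le t-1$. The triangles meeting $C_j$ avoid both $A$ and $D_{j+1}$. Suppose that, on one side, $C_j$ has an angle 1 or two consecutive bends with angle 2. Add the triangles on that side at this vertex, or along the segment between these bends, to the closed disc on the other side. This leaves a region with six 5-vertices and perimeter less than $\ell$, which is impossible.

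So the bends of $C_j$ alternate. Its neighbours in $D_j$ form a closed walk of length $\ell$ that contains the cycle $C_{j+1}$, and hence equals it. Thus $C_2,\dots,C_t$ bound $t-2$ copies of one ring.

Remove all but $d-1$ of these copies. The count in (2) shows that fewer than $480d^2$ triangles remain. At every stage, a path of length less than $d$ starting at a 5-vertex cannot cross all the remaining rings. It therefore exists in the longer tubes as well, and each removal is $d$-safe. ∎

Infinite families cannot be avoided.

**Lemma 10.** *There are infinitely many $d$-irreducible $(5d,0)$ nanotubes with separation $d$.*

*Proof.* Take the dual of a $(5,0)$ nanotube whose two caps are disjoint, and subdivide every triangle into $d^2$ triangles. The result has separation $d$. Each cap consists of five big triangles around a central 5-vertex, with five more 5-vertices on its rim. Between the caps lies a cylinder. Call the sides of the big triangles in the caps *struts*.

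Consider a $d$-safe reduction along a path $P$. Since no strut may be shortened, we have:

1. If $pp'$ lies on a strut, then that strut ends at $q$ and does not contain $qq'$. The same holds with $p$ and $q$ exchanged.
2. If $P$ meets an inner vertex of a strut parallel to $e_2$, then that strut has $p$ or $q$ as an end.

Two vertices are joined by at most one strut, so by 1 we may assume that $pp'$ is not on a strut. Then $p$ is on a rim and $pp'$ points into the cylinder. The directions $e_0,e_1$ are those of the sides $px$ and $ph$ of a big triangle $pxh$, where $h$ is the centre of the cap.

After $d$ steps, $P$ reaches the strut $xh$. If it arrives at $x$ or $h$, then it has run along a strut and $qq'$ lies on a different strut, contradicting 1. So it meets an inner vertex of $xh$, and by 2 we have $q\in\{x,h\}$.

The path continues into the next big triangle $xyh$, where its directions are parallel to $hy$ and $xy$. It cannot meet $y$. So it crosses $hy$ into a third big triangle, or crosses $xy$ into the cylinder. In the cylinder, one of its directions follows the rings and the other leads towards the other cap, which it must therefore enter.

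In both cases $P$ enters a big triangle through a side not parallel to $e_2$. It must then meet the side parallel to $e_2$. Neither end of that side is $p$, $x$ or $h$. So $P$ meets a third 5-vertex or violates 2, a contradiction. ∎

Lemmas 8 and 9 give our main result.

**Theorem 11.** *Let $d\ge2$. Every fullerene with more than $480d^2$ vertices satisfies at least one of the following.*

(i) *It has a $d$-safe $L$ or $B$ reduction.*

(ii) *It is a nanotube of circumference less than $15d$, and $d$-safe removals of copies of one ring reduce it to a fullerene with at most $480d^2$ vertices.*

Both bounds have the right order. By Lemma 10, circumference $5d$ is needed. By [9], every fullerene with separation at least $d$ has at least $15d^2$ vertices.

We can now state the classification in the form given in [8] for $d=2$.

**Theorem 12.** *For every $d\ge2$, the $d$-irreducible fullerenes with separation at least $d$ consist of finitely many fullerenes and a finite, non-zero number of infinite families of nanotubes. Each family is obtained from one fullerene by repeatedly inserting a fixed number of copies of a ring of circumference less than $15d$. The list can be computed from $d$.*

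*Proof.* There are finitely many choices of a dual fullerene with at most $480d^2$ triangles and a ring of circumference less than $15d$ in it. For each choice, let $G_u$ be the result of inserting $u$ copies of the ring. By Theorem 11 and Lemma 10, it suffices to show that the set of $u$ for which $G_u$ belongs to the class is eventually periodic and computable.

For fixed $d$, membership in the class is expressible in monadic second-order logic with vertex and edge sets. The triangles are the 3-cycles, so angles are definable. A reduction is specified by the edge set of $P$ and the set of contracted edges. Safety and separation involve only distances less than $d$.

We use Courcelle's theorem [6]. For a fixed such sentence, the graphs with a fixed number of labelled boundary vertices fall into finitely many computable types. The type determines the truth of the sentence and is compatible with gluing along the boundary. So the type of one cap with $u+1$ rings attached is a fixed function of its type with $u$ rings attached. This sequence of types is eventually periodic, and it determines whether $G_u$ belongs to the class. ∎

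### 3.5 Open questions

* What are the best constants in Theorem 11? We have only placed them between 15 and 480 for the number of vertices, and between 5 and 15 for the circumference.
* What is the explicit list in Theorem 12 for $d=3$? Our bounds are too large for a direct search.

## 4 Generation algorithm

Theorem 11 makes no assumption on the separation, so it applies to many classes at once. Call a class of fullerenes *$d$-monotone* if it is defined by a condition on the numbers $\min\{d,\operatorname{dist}(x,y)\}$, for pairs of 5-vertices $x,y$, that remains true when these numbers increase. Examples are:

* the fullerenes with separation at least $d$;
* the fullerenes with at most $j$ pairs of pentagons at distance less than $d$;
* for $d=2$, the fullerenes in which every connected set of pentagons has at most $j$ members.

**Corollary 13.** *Every member of a $d$-monotone class can be constructed from a member with at most $480d^2$ vertices, by inserting copies of one ring of circumference less than $15d$ and then applying $L$ and $B$ expansions. All intermediate fullerenes belong to the class.*

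*Proof.* Apply $d$-safe $L$ and $B$ reductions for as long as possible. If more than $480d^2$ vertices remain, remove rings as in Theorem 11(ii). Every step stays in the class. Now reverse the steps. ∎

A generator can therefore start from a finite set, insert rings, and apply only those expansions that stay in the class. Isomorphic copies can be rejected by the canonical construction path method [14], as in [4, 8]. We have not implemented it.
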